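# A short proof of the Cannon–Thurston theorem for pullbacks of metric bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna and Sardar proved that the pullback of a hyperbolic metric bundle along a quasi-isometric embedding of bases is hyperbolic and has a Cannon–Thurston map into the original bundle. We give a short proof in the same generality. It rests on two observations. Mitra's criterion follows from a formally weaker condition, and the centre of a triangle with vertices on three sections lies near the fibrewise centre of those sections. No description of the geodesics of either bundle is needed.

## 1. The theorem

### Definitions

Graphs are connected and have unit edges, and a point of a graph means a vertex. No space is assumed to be proper.

Let $\pi:X\to B$ be either a surjective simplicial map of graphs or a surjective 1-Lipschitz map of length spaces. Suppose that the induced path metric $d_b$ on each fibre $X_b=\pi^{-1}(b)$ is finite. We call $\pi$ a *graph bundle* or a *length bundle*, respectively, if there are a nondecreasing function $\eta$ and a constant $c\ge1$, with $c=1$ for graphs, such that:

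- **(B1)** $d_b(x,x')\le\eta(d_X(x,x'))$ for all $b$ and all $x,x'\in X_b$.
- **(B2)** If $d_B(b,b')\le1$, every point of $X_b$ is within $c$ of a point of $X_{b'}$.

For length bundles, [KS] assumes a path-lifting property, which implies (B2). The hypotheses of the theorem are the following.

- **(H1)** $B$ is hyperbolic.
- **(H2)** The fibres are uniformly hyperbolic.
- **(H3)** The barycentre maps $\partial^3X_b\to X_b$ are uniformly coarsely surjective.
- **(H4)** (Flaring.) For each $k\ge1$ there are $\nu>1$ and integers $n,T\ge1$ with the following property. Take two $k$-Lipschitz lifts of a geodesic $\{-n,\dots,n\}\to B$, and let $h(i)$ be their fibre distance at time $i$. If $h(0)\ge T$, then $\max\{h(-n),h(n)\}\ge\nu h(0)$.

Since $\pi$ is 1-Lipschitz, Lipschitz lifts of such geodesics are the same as quasi-isometric lifts. For a length bundle, (H4) refers, as in [KS], to the associated graph bundle described in §7.

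Let $g:A\to B$ be Lipschitz. The *pullback* is a bundle $p:Y\to A$ whose points are the pairs $(x,a)$ with $\pi(x)=g(a)$, together with the map $f(x,a)=x$. We use only the following feature of its construction.

- **(P)** The map $f:Y\to X$ is $L$-Lipschitz for some $L$, satisfies $\pi f=gp$, and maps each fibre $Y_a$ isometrically onto $X_{g(a)}$.

The universal property in [KS] determines the pullback up to a quasi-isometry commuting with $f$, so the choice of model is immaterial. The basic example is a subgraph $A\subset B$ with $Y=\pi^{-1}(A)$.

A *Cannon–Thurston map* for $f$ is a continuous map $\partial f:\partial Y\to\partial X$ of sequential Gromov boundaries such that $y_n\to\xi$ implies $f(y_n)\to\partial f(\xi)$.

**Theorem 1** (Krishna–Sardar [KS, Theorem 5.2]). *Let $\pi:X\to B$ be a graph or length bundle satisfying (H2) and (H3). Assume either (H1) and (H4), or that $X$ is hyperbolic. Let $g:A\to B$ be a Lipschitz quasi-isometric embedding, with pullback $f:Y\to X$. Then $X$ and $Y$ are hyperbolic, and $f$ has a Cannon–Thurston map.*

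For example, let $1\to N\to G\to Q\to1$ be an exact sequence of hyperbolic groups with $N$ nonelementary. Then the preimage of a quasiconvex subgroup of $Q$ is hyperbolic, and its inclusion in $G$ has a Cannon–Thurston map.

### Previous work

The case where $A$ is a point is due to Cannon and Thurston [CT] for fibred 3-manifolds, to Mitra [Mi1] for group extensions, and to Mj and Sardar [MS, Theorem 5.3] for bundles. Hyperbolicity of $Y$ was noted in [MS, Remark 4.4].

The only proof of the full theorem that I know is the one in [KS]. It subdivides a ladder into subladders of two types and uses them to construct quasigeodesics of $X$. It then modifies these paths to lie in $Y$, and shows by a case analysis using flaring that the modified paths are quasigeodesics of $Y$.

Kapovich and Sardar [KaS] prove the analogue for subtrees of trees of spaces, also by describing quasigeodesics and modifying them. See [K] for a relatively hyperbolic version and [HS] for more general embeddings of trees of spaces.

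### What is new

The contribution is the proof. Proposition 2 is a criterion for Cannon–Thurston maps between arbitrary hyperbolic graphs. Mitra's criterion requires certain geodesics to meet a ball. Ours only requires them to meet a path from the base point that $f$ does not distort. We verify it by applying one lemma on centres of triangles twice, once in $X$ and once in $Y$.

This removes the subdivision of ladders, both families of paths, and the case analysis. Flaring is used only to show that $X$ and $Y$ are hyperbolic.

Several ideas are borrowed. The retraction onto a ladder is Mitra's [Mi1, Mi2]. Sections made of fibrewise centres go back to Mosher [Mo] and [MS], and are also used in [BHLM]. Lemma 4 is a symmetric form of the fact, used in [KS], that a section coarsely separates a ladder containing it.

### Results quoted

A *$K$-section* of a graph bundle is a $K$-Lipschitz map $s:B\to X$ with $\pi s=\mathrm{id}$. Besides textbook hyperbolic geometry, we quote three results of Mj and Sardar about graph bundles satisfying (H2).

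- **(MS1)** [MS, Proposition 2.10]. If (H3) holds, there is a $K$ such that every point lies on a $K$-section.
- **(MS2)** [MS, Theorem 4.3]. If (H1), (H3) and (H4) hold, then $X$ is hyperbolic.
- **(MS3)** [MS, Proposition 5.8]. If $X$ is hyperbolic, then (H4) holds.

All three are also quoted in [KS], and none concerns Cannon–Thurston maps. The last two are used only in §6.

## 2. Hyperbolic graphs

Write $(x|x')_o=\frac12\bigl(d(o,x)+d(o,x')-d(x,x')\bigr)$. A *$\lambda$-quasigeodesic* is a finite sequence $(u_i)$ with
$$|i-j|/\lambda-\lambda\le d(u_i,u_j)\le\lambda|i-j|+\lambda .$$
The following standard facts hold in a hyperbolic graph, with $\delta$ depending only on the hyperbolicity constant [BH, III.H.1].

- **(F1)** $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$.
- **(F2)** (Morse lemma.) The Hausdorff distance between a $\lambda$-quasigeodesic and a geodesic with the same endpoints is bounded in terms of $\lambda$ and $\delta$.
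- **(F3)** Each side of a geodesic triangle contains a point within $\delta$ of both other sides. We call such a point a *centre*. A point within $r$ of all three sides is at distance bounded in terms of $r$ and $\delta$ from every centre of every triangle with the same vertices.

The triangle inequality alone gives:

- **(F4)** If $w\in[x,x']$, then $(x|x')_o\le d(o,w)$. If $w$ is within $r$ of both $[o,x]$ and $[o,x']$, then $d(o,w)\le(x|x')_o+2r$.

## 3. A criterion for Cannon–Thurston maps

In this section $f:Y\to X$ is any $L$-Lipschitz map of hyperbolic graphs. Fix $o\in Y$ and put
$$\langle y|y'\rangle=(fy\,|\,fy')_{fo}.$$
Call $z\in Y$ *$\lambda$-straight* if there is a sequence $\alpha$ from $o$ to $z$ such that both $\alpha$ and $f\alpha$ are $\lambda$-quasigeodesics.

**Proposition 2.** *Suppose that:*

**(S)** *For every $D$ there is a $\lambda$ such that every geodesic $[y,y']$ of $Y$ with $\langle y|y'\rangle\le D$ contains a $\lambda$-straight point.*

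*Then Mitra's condition holds:*

**(M)** *For every $D$ there is an $N$ such that $\langle y|y'\rangle\le D$ implies $(y|y')_o\le N$.*

*Consequently $f$ has a Cannon–Thurston map.*

*Proof.* Fix $D$, and let $\lambda$ be the constant that (S) gives for $D+2\delta+L$. Suppose $\langle y|y'\rangle\le D$. Let $z$ and $z'$ be the first and last $\lambda$-straight points on a geodesic $[y,y']$.

*Step 1: $\langle z|z'\rangle\le D+2\delta$.* Suppose $z\ne y$, and let $u$ be the vertex preceding $z$. The segment $[y,u]$ contains no $\lambda$-straight point, so $\langle y|u\rangle>D+2\delta+L$. Hence $\langle y|z\rangle>D+2\delta$. By (F1),
$$D\ge\langle y|y'\rangle\ge\min\{\langle y|z\rangle,\langle z|y'\rangle\}-\delta,$$
so $\langle z|y'\rangle\le D+\delta$. This inequality also holds if $z=y$.

If $z'=y'$, Step 1 is done. Otherwise the same reasoning gives $\langle z'|y'\rangle>D+2\delta$, and (F1) applied to $fz,fz',fy'$ gives $\langle z|z'\rangle\le D+2\delta$.

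*Step 2: the segment $[z,z']$ passes near $o$.* In this step, "near" and "bounded" refer to constants depending only on $D,\lambda,L,\delta$. Let $\alpha,\alpha'$ be sequences showing that $z,z'$ are $\lambda$-straight. Let $w\in[z,z']$ be a centre of a triangle $ozz'$.

By (F2) in $Y$, the point $w$ is near a term $\alpha_i$ of $\alpha$ and near a term of $\alpha'$. So $fw$ is near both $f\alpha$ and $f\alpha'$. By (F2) in $X$, it is near both $[fo,fz]$ and $[fo,fz']$.

Now (F4) and Step 1 bound $d_X(fo,fw)$, and hence $d_X(fo,f\alpha_i)$. Since $f\alpha$ is a $\lambda$-quasigeodesic, $i$ is bounded. Therefore $d_Y(o,w)$ is bounded. As $w\in[y,y']$, (F4) gives (M).

The last assertion is Mitra's criterion [Mi2, Lemma 2.1], and needs no properness. By (M), $f$ takes sequences converging to infinity to sequences converging to infinity, and preserves their equivalence. This defines $\partial f$. Also $\liminf(y_i|y'_j)_o>N$ implies $\liminf\langle y_i|y'_j\rangle\ge D$, so $\partial f$ is continuous. ∎

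## 4. Centres in a bundle

Let $\pi:X\to B$ be a graph bundle satisfying (H2). For each ordered pair $x_1,x_2\in X_b$, fix a fibre geodesic $[x_1,x_2]_b$. For each $x_3\in X_b$, choose a centre
$$m(x_1,x_2,x_3)\in[x_1,x_2]_b$$
of the triangle $x_1x_2x_3$ in $X_b$. If $x_3\in[x_1,x_2]_b$, choose $x_3$ itself.

**Lemma 3.** *For every $r$ there is a $C$ with the following property. If $x_1,x_2,x_3\in X_b$ and $x_1',x_2',x_3'\in X_{b'}$ satisfy $d_X(x_i,x_i')\le r$ for each $i$, then*

(a) $d_{b'}(x_1',x_2')\le C\,d_b(x_1,x_2)+C$;

(b) $d_X\bigl(m(x_1,x_2,x_3),\,m(x_1',x_2',x_3')\bigr)\le C$.

*Proof.* Since $d_B(b,b')\le r$, (B2) gives maps $\phi:X_b\to X_{b'}$ and $\psi:X_{b'}\to X_b$ that move each point at most $r$ in $X$. By (B1), both are $\eta(2r+1)$-Lipschitz for the fibre metrics, and
$$d_b(\psi\phi x,x)\le\eta(2r),\qquad d_{b'}(\phi x_i,x_i')\le\eta(2r).$$
This proves (a), and shows that $\phi$ is a quasi-isometric embedding with uniform constants. By (F2), the point $\phi(m(x_1,x_2,x_3))$ is uniformly close to all three sides of the triangle $x_1'x_2'x_3'$ in $X_{b'}$. Now (F3) gives (b). ∎

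**Lemma 4.** *Suppose also that $X$ is hyperbolic. For every $K$ there is a $C$ such that, for any $K$-sections $s_1,s_2,s_3$, the map*
$$v(b)=m\bigl(s_1(b),s_2(b),s_3(b)\bigr)$$
*is a $C$-section with the following property. If $w$ is a centre of a geodesic triangle of $X$ with vertices $x_i\in s_i(B)$, then*
$$d_X\bigl(w,v(\pi w)\bigr)\le C.$$

*Proof.* Lemma 3(b), applied over adjacent vertices of $B$, shows that $v$ is uniformly Lipschitz.

Fix $i<j$, and consider the *ladder* $\Lambda=\bigcup_b[s_i(b),s_j(b)]_b$. The map
$$\rho(x)=m\bigl(s_i(\pi x),s_j(\pi x),x\bigr)$$
is a fibre-preserving retraction of $X$ onto $\Lambda$. By Lemma 3(b), applied to adjacent vertices of $X$, it is $C_1$-Lipschitz for a uniform $C_1$.

Join $x_i$ to $x_j$ by a sequence $(u_k)$ in $\Lambda$ with steps of size at most $C_1$ and with as few terms as possible. The map $\rho$ turns any geodesic between two points of $\Lambda$ into a sequence in $\Lambda$ with such steps. So $(u_k)$ exists, and minimality gives
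$$|k-l|\le d_X(u_k,u_l)\le C_1|k-l|.$$
By (F2), $w$ is within a uniform distance $r$ of some $u_k$. Since $\rho(u_k)=u_k$, we get $d_X(w,\rho w)\le(1+C_1)r$.

Put $b=\pi w$. By (B1), $w$ is uniformly close to $[s_i(b),s_j(b)]_b$ in the metric $d_b$. This holds for all three pairs $i<j$, so (F3) in $X_b$ shows that $w$ is uniformly close to $v(b)$. ∎

## 5. The Cannon–Thurston map

**Proposition 5.** *Let $\pi:X\to B$ be a graph bundle satisfying (H2), with a $K$-section through every point. Let $f:Y\to X$ be its pullback along a quasi-isometric embedding $g:A\to B$. If $X$ and $Y$ are hyperbolic, then $f$ satisfies (S), and so has a Cannon–Thurston map.*

*Proof.* By (P), each section $s$ of $X$ determines a section $s^*$ of $Y$ with $fs^*=sg$. If $s$ passes through $fy$, then $s^*$ passes through $y$.

If $s$ is a $K$-section, then $s^*$ is uniformly Lipschitz. Indeed, enlarge $L$ so that $g$ is $L$-Lipschitz, and let $a,a'\in A$ be adjacent. The point $s^*(a)$ has a neighbour $u\in Y_{a'}$, and $d_X(fu,fs^*(a'))\le L+KL$. By (B1) and (P),
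$$d_Y(s^*(a),s^*(a'))\le1+\eta(L+KL).$$

Define $m$ on the fibres of $Y$ by transporting it through the isometries in (P). Let $C$ be a constant for which Lemma 4 holds both for $K$-sections of $X$ and for their pullbacks to $Y$.

Now let $[y,y']$ be a geodesic of $Y$ with $\langle y|y'\rangle\le D$. Choose $K$-sections $s_1,s_2,s_3$ through $fo,fy,fy'$, and put $v=m(s_1,s_2,s_3)$. Then $s_1^*,s_2^*,s_3^*$ pass through $o,y,y'$, and $v^*=m(s_1^*,s_2^*,s_3^*)$.

*The section $v^*$ passes near $o$.* Put $a_0=p(o)$, and let $w$ be a centre of a triangle $fo,fy,fy'$ in $X$. By (F4), $d_X(fo,w)\le D_1:=D+2\delta$. Hence also $d_B(g(a_0),\pi w)\le D_1$. Lemma 4 in $X$ gives
$$d_X\bigl(fo,v(g(a_0))\bigr)\le D_1+C+CD_1.$$
These two points lie in the same fibre, so (B1) and (P) give
$$d_Y(o,v^*(a_0))\le E:=\eta(D_1+C+CD_1).$$

*The section $v^*$ passes near $[y,y']$.* Let $z\in[y,y']$ be a centre of a triangle $oyy'$ in $Y$. Lemma 4 in $Y$ gives $d_Y(z,v^*(pz))\le C$.

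*The point $z$ is straight.* Let $a_0,\dots,a_n=p(z)$ be a geodesic of $A$, and put
$$\alpha=\bigl(o,\ v^*(a_0),\ \dots,\ v^*(a_n),\ z\bigr).$$
The steps of $\alpha$ have size at most $\max\{E,C\}$, and those of $f\alpha$ at most $L\max\{E,C\}$. This gives the upper quasigeodesic bounds.

The projections $p\alpha$ and $\pi f\alpha$ are the sequences $(a_i)$ and $(g(a_i))$ with their first and last terms repeated. Both are uniform quasigeodesics, because $g$ is a quasi-isometric embedding. Since $p$ and $\pi$ are 1-Lipschitz, this gives the lower bounds.

Thus $z$ is $\lambda$-straight, with $\lambda$ depending on $D$ but not on $[y,y']$. ∎

## 6. Hyperbolicity

The next lemma supplies the details of [MS, Remark 4.4].

**Lemma 6.** *If a graph bundle satisfies (H1)–(H4), so does its pullback along a quasi-isometric embedding $g:A\to B$.*

*Proof.* The graph $A$ is hyperbolic because it embeds quasi-isometrically in $B$ [BH, III.H.1.9]. Conditions (H2) and (H3) follow from (P).

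For (H4), fix $k$. Let $\sigma_1,\sigma_2$ be $k$-Lipschitz lifts of a geodesic $\gamma:\{-n,\dots,n\}\to A$, with fibre distance $h$. We will take $n$ large. All other constants are independent of $n$, of $\gamma$ and of the lifts.

By (F2), $g\gamma$ is within a uniform Hausdorff distance $r$ of a geodesic $\beta:\{j_-,\dots,j_+\}\to B$ with the same endpoints. Parametrise it so that $d_B(\beta(0),g\gamma(0))\le r$. Then $|j_\pm|\to\infty$ uniformly as $n\to\infty$.

For each $j$, choose $i(j)$ with $d_B(\beta(j),g\gamma(i(j)))\le r$, taking $i(0)=0$ and $i(j_\pm)=\pm n$. For $e=1,2$, use (B2) to choose $\tau_e(j)\in X_{\beta(j)}$ within $r$ of $f\sigma_e(i(j))$. Since $g\gamma$ is a quasigeodesic, $|i(j+1)-i(j)|$ is uniformly bounded. So $\tau_1,\tau_2$ are $k'$-Lipschitz lifts of $\beta$ for a uniform $k'$.

Let $h'$ be their fibre distance, and let $\nu,n',T$ be the flaring constants of $X$ for $k'$. By Lemma 3(a) and (P), there is a uniform $C\ge1$ such that
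$$h(0)\le Ch'(0)+C,\qquad h'(j)\le Ch(\pm n)+C\quad\text{whenever }|j-j_\pm|\le n'.$$

Suppose $h(0)\ge2CT$. Then $h'(0)\ge h(0)/(2C)\ge T$. After reversing direction if necessary, flaring gives $h'(n')\ge\nu h'(0)$. Now apply flaring centred at $n'$. Since $h'(0)<h'(n')$, it gives $h'(2n')\ge\nu h'(n')$. Continuing up to $l=\lfloor j_+/n'\rfloor$, we obtain
$$Ch(n)+C\ge h'(ln')\ge\nu^l h(0)/(2C).$$
Fix $n$ large enough to ensure $\nu^l\ge6C^2$. Then $h(n)\ge3h(0)-1\ge2h(0)$, which proves (H4). ∎

**Proof of Theorem 1 for graph bundles.** By (MS1), there is a $K$-section through every point of $X$. If $X$ is assumed hyperbolic, then (H1) holds because a section embeds $B$ quasi-isometrically in $X$, and (H4) holds by (MS3). So (H1)–(H4) hold under either assumption. By Lemma 6 and (MS2), both $X$ and $Y$ are hyperbolic. Proposition 5 gives the Cannon–Thurston map. ∎

## 7. Length bundles

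We use the usual discretisation, as in [MS, KS]. For a length space $Z$, let $\widehat Z$ be the graph with vertex set $Z$ in which distinct points at distance at most 1 are adjacent. Subdividing almost shortest paths gives
$$d_Z\le d_{\widehat Z}\le d_Z+1.$$

Let $X\to B$ be a length bundle. Its *associated graph bundle* $X^\#\to\widehat B$ has fibres $\widehat{X_b}$. Two points over adjacent vertices of $\widehat B$ are joined by an edge when their distance in $X$ is at most $c$.

Two points with $d_X\le1$ are either adjacent in $X^\#$, or lie in one fibre at fibre distance at most $\eta(1)$. Subdividing paths again gives
$$d_X/c\le d_{X^\#}\le(\eta(1)+1)(d_X+1).$$
Thus $X\to X^\#$ is a quasi-isometry, and $X^\#\to\widehat B$ is a graph bundle, with the function $t\mapsto\eta(ct)+1$ in (B1). Enlarging $c$ leaves the base and fibre graphs unchanged and changes $d_{X^\#}$ by a bounded factor, so (H4) does not depend on the choice of $c$.

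Quasi-isometries of length spaces preserve hyperbolicity and extend to homeomorphisms of Gromov boundaries [V, §§3 and 5]. By stability of quasigeodesics, they also preserve barycentres up to uniform error. So $X^\#$ inherits the hypotheses of Theorem 1.

Discretise $Y\to A$ in the same way. The displayed inequalities show that $g:\widehat A\to\widehat B$ is a quasi-isometric embedding and that $f:Y^\#\to X^\#$ is Lipschitz. The map $f$ is still an isometry on each fibre, since the fibre graphs depend only on the fibre metrics. Hence (P) holds, and the graph case applies to $f:Y^\#\to X^\#$.

Transporting its conclusions through the quasi-isometries $X\to X^\#$ and $Y\to Y^\#$ completes the proof of Theorem 1. ∎
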